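\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}^1}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal surfaces of Riemann type]{Minimal surfaces of Riemann type\\ of arbitrary spectral genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the uniqueness theorem of Meeks, P\'erez and Ros for the Riemann minimal examples does not extend to quasiperiodic immersed minimal surfaces of Riemann type. We classify the surfaces of this type that have non-vertical flux and a smooth spectral curve. In every spectral genus $n\geq 2$ we obtain $(2n-2)$-parameter families of singly periodic surfaces, and of recurrent surfaces that are not periodic. We also show that every Riemann example is a limit of non-periodic surfaces of Riemann type with the same flux.
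\end{abstract}

\maketitle

\section*{Introduction}

The Riemann minimal examples form a one-parameter family of singly periodic minimal surfaces in $\R^3$, foliated by circles and lines in horizontal planes. After work on the periodic case by L\'opez-Ritor\'e-Wei \cite{LRW} and Meeks-P\'erez-Ros \cite{MPR1}, it was proven in \cite{MPR2} that they are the only properly embedded minimal planar domains of infinite topology. That proof takes place in a larger class, the \emph{quasiperiodic immersed minimal surfaces of Riemann type}. These are parameterized by a cylinder with infinitely many punctures, have bounded curvature, and have a horizontal planar end at each puncture. Meeks-P\'erez-Ros attach to each of them an algebro-geometric potential of the KdV equation, and thus a hyperelliptic \emph{spectral curve}. For the Riemann examples and their finite covers this curve has genus one. Embeddedness is then used to rule out all other surfaces.

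This leaves open whether there is anything to rule out. Does the immersed class contain other surfaces? Does quasiperiodicity force periodicity? Which spectral genera occur? We know of no earlier answer to these questions, and settle all three. Our results are as follows.
\begin{enumerate}
\item Surfaces of Riemann type with non-vertical flux and a smooth spectral curve correspond to lines in a hyperelliptic Jacobian that satisfy three explicit conditions (Theorem~\ref{thm:class}).
\item For every $n\geq 2$ there is a $(2n-2)$-parameter family of singly periodic surfaces of Riemann type of spectral genus $n$, all with the same flux (Theorem~\ref{thm:exist}).
\item For every $n \geq 2$ there is also such a family whose members are recurrent but not periodic (Theorem~\ref{thm:exist}).
\item Every Riemann example is a limit of non-periodic surfaces of Riemann type with the same flux, which approach translates of that example at both limit ends (Theorem~\ref{thm:bubble}).
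\end{enumerate}
By \cite{MPR2} none of the new surfaces is embedded. The classification in (1) does not cover vertical flux or singular spectral curves, and the surfaces in (4) show that singular curves do occur.

The strategy is familiar from the theory of constant mean curvature tori \cite{PS}, where spectral curves of high genus were found near degenerate curves by Ercolani-Kn\"orrer-Trubowitz \cite{EKT} and Jaggy \cite{Jag}. The potentials in (2) are elliptic solutions of KdV as studied by Airault-McKean-Moser \cite{AMM}. Elliptic solitons were related to minimal tori with planar ends by Bohle-Taimanov \cite{BT}. The surfaces in (4) are analogues of the bubbletons of Sterling-Wente \cite{SW}.

Section 1 recalls the class of surfaces. In section 2 we introduce polynomial Killing fields and derive an identity that solves all period conditions but one. Section 3 contains the classification. In section 4 we construct spectral curves which meet its conditions, and section 5 treats bubbletons.

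\section{Minimal surfaces of Riemann type}

Let $Z=\C/\mi\Z$. We regard functions on $Z$ as $\mi$-periodic functions on $\C$, and write $\oint$ for the integral along a path from a point $z_0$ to $z_0+\mi$ which avoids the poles of the integrand. A prime denotes the derivative in $z$. Convergence of meromorphic functions means locally uniform convergence of maps to $\CP$. The following class is that of \cite{MPR2}.

\begin{definition}\label{def:type}
A meromorphic function $g$ on $Z$ is of {\bf Riemann type} if it has the following properties.
\begin{enumerate}
\item[(R1)] All zeroes and poles of $g$ are double. There is $\delta>0$ such that distinct points of $g^{-1}\{0,\infty\}$ have distance at least $\delta$, and every disk of radius $1/\delta$ contains a zero and a pole.
\item[(R2)] Every sequence of translates $g(\,\cdot+z_k)$ has a subsequence which converges to a non-constant meromorphic function.
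\item[(R3)] The forms $g^{-1}dz$ and $g\,dz$ have no residues, and their periods
\[
A=\oint g^{-1}dz\,,\qquad B=\oint g\,dz
\]
satisfy $A=\bar B$.
\end{enumerate}
\end{definition}

No ordering of the zeroes and poles is assumed. By (R3) the Weierstrass formula
\begin{equation}\label{eq:weier}
X=\re\int\Bigl(\tfrac12\,(g^{-1}-g),\ \tfrac{\mi}{2}\,(g^{-1}+g),\ 1\Bigr)\,dz
\end{equation}
defines a conformal minimal immersion of $Z\setminus g^{-1}\{0,\infty\}$, which we call a {\bf surface of Riemann type}. Each puncture is an embedded horizontal planar end. The height is $\re z$, so $X$ is proper. The Gauss curvature $-16\,|gg'|^2(1+|g|^2)^{-4}$ is bounded by (R2). The {\bf flux} along a compact horizontal section is $(\im A,\,\re A,\,1)$, and is non-vertical exactly when $A\neq0$.

Two such immersions $X,\hat X$ are {\bf congruent} if $\hat X\circ\phi=\rho\circ X$ for a diffeomorphism $\phi$ and an isometry $\rho$ of $\R^3$. We call $X$ {\bf periodic} if it is congruent to itself by some $\phi$ of infinite order. This includes invariance under a translation, a screw motion or a glide reflection. We call $X$ {\bf recurrent} if $g(\,\cdot+z_k)\to g$ for some sequence with $\re z_k\to+\infty$.

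\begin{lemma}\label{lem:congr}
If $g$ and $\hat g$ define congruent surfaces, then $\hat g$ arises from $g$ by a composition of the operations which replace $g(z)$ by
\begin{equation}\label{eq:ops}
g(z+z_0)\,,\quad g(-z)\,,\quad \overline{g(\bar z)}\,,\quad 1/g(z)\,,\quad c\,g(z)\ \text{ with } |c|=1\,.
\end{equation}
If the surface is periodic, then $g(z+z_0)=c\,g(z)$ with $\re z_0\neq0$ and $|c|=1$.
\end{lemma}

\begin{proof}
The map $\phi$ is conformal or anti-conformal, and injective. Identifying $Z$ with $\CP\setminus\{0,\infty\}$, it extends first over the punctures and then to $\CP$. The extension preserves the set $\{0,\infty\}$ of accumulation points of the punctures. Hence $\phi(z)=\pm z+z_0$ or $\phi(z)=\pm\bar z+z_0$. The isometry $\rho$ preserves the vertical direction, because the limit normals at the punctures are vertical. Since $g$ is the stereographic projection of the unit normal, the first claim follows.

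An imaginary translation which preserves the punctures has finite order. So if $\phi$ has infinite order, then $\phi^2$ is a translation with non-zero real part. It changes $g$ to a unimodular multiple of $g^{\pm1}$, and $\phi^4$ is as claimed.
\end{proof}

\subsection*{The potential.} By (R1) there is a meromorphic function $y$ on $\C$ with $y^2=1/g$. It has simple zeroes and poles, and $y(z+\mi)=\pm y(z)$. The {\bf potential} of $g$ is
\[
q=\frac{y''}{y}=\frac{3\,(g')^2}{4g^2}-\frac{g''}{2g}\,.
\]
At a simple zero of $y$ the residue of $y^{-2}dz$ is $-y''/(y')^3$. By (R3) the function $y''$ vanishes there. Thus
\begin{equation}\label{eq:qholo}
q \text{ is holomorphic away from the zeroes of } g\,.
\end{equation}

\subsection*{The Riemann examples.} For $\ell>0$ let $\wp,\zeta,\sigma$ be the Weierstrass functions of the lattice $\ell\Z+\mi\Z$. Let $e_1>e_2>e_3$ be the values of $\wp$ at $\ell/2$, $(\ell+\mi)/2$ and $\mi/2$. The Riemann examples (see \cite{MP,MPR2}) are given by
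\begin{equation}\label{eq:riemann}
\frac1g=y^2=\frac{\wp-e_2}{\sqrt{(e_1-e_2)(e_2-e_3)}}\,,\qquad q=2\wp+e_2\,.
\end{equation}
On the line $\re z=\ell/2$ we have $\wp\geq e_2$, so $A\in\mi\R^+$. The addition formula gives $g(z)=-y^2\bigl(z+\tfrac{\ell+\mi}{2}\bigr)$, so $B=-A=\bar A$.

\section{Polynomial Killing fields and spectral curves}

Let $q$ be a meromorphic function on $\C$, and let $\la$ be a spectral parameter.

\begin{definition}
A {\bf polynomial Killing field} of degree $n$ for $q$ is a solution of
\begin{equation}\label{eq:lax}
\xi'=\Bigl[\begin{pmatrix}0&1\\ q-\la&0\end{pmatrix},\,\xi\Bigr]\,,\qquad
\xi=\begin{pmatrix}V&R\\-W&-V\end{pmatrix},
\end{equation}
whose entries are polynomial in $\la$ and meromorphic in $z$, with $R$ monic of degree $n$.
\end{definition}

Equation \eqref{eq:lax} says that $V=-\tfrac12R'$, that $W=\tfrac12R''+(\la-q)R$, and that
\begin{equation}\label{eq:third}
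R'''=4\,(q-\la)\,R'+2\,q'R\,.
\end{equation}
The determinant
\begin{equation}\label{eq:det}
f(\la)=RW-V^2=(\la-q)\,R^2+\tfrac12RR''-\tfrac14(R')^2
\end{equation}
is independent of $z$, and is monic of degree $2n+1$. We write $\dot f$ for its derivative in $\la$.

A polynomial Killing field exists exactly when $-q$ is algebro-geometric, that is, when one of its KdV flows is a linear combination of the lower ones \cite[Chapter 1]{GH}. In these terms Meeks-P\'erez-Ros prove the following.

\begin{theorem}\label{thm:MPR}\cite[Section 5]{MPR2}
The potential of a function of Riemann type has a polynomial Killing field.
\end{theorem}

Our constructions do not depend on this theorem. It ensures that every surface of Riemann type has a spectral curve.

\begin{lemma}\label{lem:least}
Suppose that $q$ has a polynomial Killing field $\xi$.
\begin{enumerate}
\item The coefficients of $\xi$ are polynomials in $q$ and its derivatives, and these polynomials depend only on $f$.
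\item There is a unique polynomial Killing field of least degree. If $f$ has only simple roots, then it is $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $R=\la^n+r_1\la^{n-1}+\dots+r_n$. The coefficient of $\la^{2n+1-k}$ in \eqref{eq:det} is $2r_k$ plus a polynomial in $q,r_1,\dots,r_{k-1}$ and their derivatives. Now use induction.

(2) The leading coefficient of any solution of \eqref{eq:third} which is polynomial in $\la$ is constant. Let $R_0$ be a monic solution of least degree, with determinant $f_0$. By subtracting constant multiples of $\la^jR_0$ from $R$ we reach a solution of degree less than $\deg R_0$, which must be zero. Hence $R=c(\la)R_0$ and $f=c^2f_0$ for a monic polynomial $c$ with constant coefficients. Both claims follow.
\end{proof}

For $g$ of Riemann type let $\xi$ be the polynomial Killing field of least degree $n$. We call $f$ the {\bf spectral polynomial}, $\nu^2=-f(\la)$ the {\bf spectral curve}, and $n$ the {\bf spectral genus}. The spectral curve is smooth if $f$ has only simple roots. For \eqref{eq:riemann} we have $R=\la+\wp-e_2$. Thus the Riemann examples have spectral genus one, and so do their finite covers and all functions obtained from them by \eqref{eq:ops}.

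The next identity is the key to the period problem.

\begin{lemma}\label{lem:exact}
Let $\xi$ be a polynomial Killing field with $f(0)=0$. Set $Y=R|_{\la=0}$ and $S=\partial_\la R|_{\la=0}$, and assume $Y\not\equiv0$. Then $q=(\sqrt Y)''/\sqrt Y$ and
\begin{equation}\label{eq:exact}
\frac{\dot f(0)}{Y}-Y=\frac12\Bigl(S'-\frac{SY'}{Y}\Bigr)'\,.
\end{equation}
In particular, if $\dot f(0)\neq0$, then $Y dz$ and $Y^{-1}dz$ have no residues.
\end{lemma}

\begin{proof}
At $\la=0$ equation \eqref{eq:det} reads $q=Y''/(2Y)-(Y')^2/(4Y^2)$, which is the first claim. The derivative of \eqref{eq:det} at $\la=0$ is
\[
\dot f(0)=Y^2-2qYS+\tfrac12\,(SY''+YS''-Y'S')\,.
\]
Inserting $q$ and dividing by $Y$ gives \eqref{eq:exact}. So the left side of \eqref{eq:exact} has no residues, and at each point at least one of its two terms is holomorphic.
\end{proof}

\begin{proposition}\label{prop:branch}
Let $g$ be of Riemann type with non-vertical flux, and let $\xi$ be its polynomial Killing field of least degree. Then $f(0)=0$, and $Y=\kappa/g$ for some $\kappa\in\C^\times$.
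\end{proposition}

\begin{proof}
By (R3) there is a meromorphic function $h$ on $\C$ with $h'=g$. It satisfies $h(z+\mi)=h(z)+B$ with $B\neq0$. The functions $y$ and $hy$ solve $\psi''=q\psi$. Hence $y^2$, $hy^2$ and $h^2y^2$ span the solutions of \eqref{eq:third} at $\la=0$, and only the multiples of $y^2$ are $\mi$-periodic. By Lemma~\ref{lem:least} the function $Y$ is $\mi$-periodic, so $Y=\kappa y^2$. If $\kappa$ were zero, then $R/\la$ would define a polynomial Killing field of smaller degree. Inserting $Y=\kappa y^2$ into \eqref{eq:det} gives $f(0)=0$.
\end{proof}

\section{Isospectral set}

In this section $f$ is a monic polynomial of degree $2n+1\geq3$ with simple roots and $f(0)=0$. The {\bf isospectral set} $I(f)$ consists of the triples of polynomials $(R,V,W)$ with
\[
RW-V^2=f\,,\qquad R \text{ monic of degree } n\,,\qquad \deg V<n\,.
\]
It is a closed subset of a finite dimensional affine space. Let $f_1$ be the coefficient of $\la^{2n}$ in $f$. By \eqref{eq:det} every polynomial Killing field with determinant $f$ has $q=2r_1-f_1$. With this value of $q$, equation \eqref{eq:lax} is a vector field on $I(f)$.

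Let $\Sigma$ be the compact Riemann surface $\nu^2=-f(\la)$, with branch points $P_0$ and $P_\infty$ over $\la=0$ and $\la=\infty$. Let $\Lambda\subset\C^n$ be the period lattice of
\[
(1,\la,\dots,\la^{n-1})\,\frac{d\la}{2\nu}\,,
\]
let $J=\C^n/\Lambda$, and let $\calA$ be the Abel map with base point $P_\infty$. We write $\Sigma^{(k)}$ for the space of effective divisors of degree $k$, and set
\[
\Theta=\calA\bigl(\Sigma^{(n-1)}\bigr)\,,\qquad \eps=\calA(P_0)\,,\qquad e=(0,\dots,0,1)\in\C^n\,.
\]
Since $\la$ has divisor $2P_0-2P_\infty$, we have $2\eps=0$. We need the following result of Jacobi and Mumford.

\begin{theorem}\label{thm:mumford}\cite[Chapter IIIa, \S\S1--3]{Mum}
For $(R,V,W)\in I(f)$ let $\mu_1,\dots,\mu_n$ be the roots of $R$, and let $D\in\Sigma^{(n)}$ be the sum of the points $(\mu_k,V(\mu_k))$. Then $(R,V,W)\mapsto\calA(D)$ is an isomorphism of varieties $I(f)\to J\setminus\Theta$.
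\end{theorem}

This isomorphism takes \eqref{eq:lax} to the constant vector field $e$. Indeed, where the $\mu_k$ are distinct, the equation $R'=-2V$ gives
\begin{equation}\label{eq:dubrovin}
\mu_k'=\frac{2\nu_k}{\prod_{l\neq k}(\mu_k-\mu_l)}\,,\qquad \nu_k=V(\mu_k)\,,
\end{equation}
and then $\sum_k\mu_k^{m-1}\mu_k'/(2\nu_k)=\delta_{mn}$ for $1\le m\le n$ by Lagrange interpolation. So the polynomial Killing fields with determinant $f$ are the lines $z\mapsto x+ze$ in $J$ which are not contained in $\Theta$.

We now regard $Y=\prod_k(-\mu_k)$ as a meromorphic function on $J$. The Abel map $\Sigma^{(n)}\to J$ is birational, so the divisor of $Y$ is
\begin{equation}\label{eq:divisor}
2\,(\Theta+\eps)-2\,\Theta\,,
\end{equation}
and the irreducible hypersurfaces $\Theta$ and $\Theta+\eps$ are distinct. Their intersection
\[
\calB=\Theta\cap(\Theta+\eps)
\]
has complex dimension at most $n-2$, and $Y:J\setminus\calB\to\CP$ is holomorphic. From \eqref{eq:divisor} and the hyperelliptic involution we obtain
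\begin{equation}\label{eq:sym}
Y(x+\eps)\,Y(x)=\text{const}\neq0\,,\qquad Y(-x)=Y(x)\,.
\end{equation}

\begin{lemma}\label{lem:trans}
Away from $\calB$ the hypersurfaces $\Theta$ and $\Theta+\eps$ are smooth and transverse to $e$.
\end{lemma}

\begin{proof}
Translation by $\eps$ interchanges the two hypersurfaces, so it suffices to consider a point $x=\calA(D)\notin\Theta+\eps$ with $D\in\Sigma^{(n-1)}$. If $D=P_\infty+D'$ with $D'$ effective, then $x+\eps=\calA(P_0+D')\in\Theta$, which is excluded. Every fibre of $\la$ is linearly equivalent to $2P_\infty$. So $D$ contains neither $P_\infty$ nor a fibre of $\la$, and therefore $h^0(D)=1$.

By Riemann's singularity theorem \cite[Chapter VI]{ACGH}, $\Theta$ is smooth at $x$, and its tangent space is the kernel of the holomorphic differential that vanishes on $D$. This differential is $p(\la)\,d\la/(2\nu)$ with $p=\prod_{Q\in D}(\la-\la(Q))$. Its value on $e$ is the coefficient of $\la^{n-1}$ in $p$, which is $1$.
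\end{proof}

\begin{lemma}\label{lem:P}
Assume $\mi e\in\Lambda$. Then
\[
P(f)=\oint Y(x+ze)\,dz
\]
depends neither on the path nor on $x\in J\setminus\calB$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trans} the line through $x\notin\calB$ lies in neither $\Theta$ nor $\Theta+\eps$. So Lemma~\ref{lem:exact} applies, and the integral does not depend on the path. Using a path along which $x+ze\notin\Theta$ we see that it is holomorphic in $x$. As $\calB$ has codimension at least two, it extends to a holomorphic function on the compact manifold $J$, and is constant.
\end{proof}

\subsection*{Classification.} Let $T$ be the closure of $\C e$ in $J$. It is a real subtorus.

\begin{theorem}\label{thm:class}
Consider the triples $(f,x,\kappa)$, with $f$ as above, $x\in J$ and $\kappa\in\C^\times$, such that
\begin{enumerate}
\item $\mi e\in\Lambda$,
\item $x+T$ does not meet $\calB$,
\item $P(f)^2/\dot f(0)\in\R^+$ and $|\kappa|^2=|\dot f(0)|$.
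\end{enumerate}
The formula
\begin{equation}\label{eq:g}
g(z)=\frac{\kappa}{Y(x+ze)}
\end{equation}
is a bijection from these triples onto the functions of Riemann type with non-vertical flux and smooth spectral curve. The spectral polynomial of $g$ is $f$, and $A=P(f)/\kappa$.
\end{theorem}

\begin{proof}
We begin with the periods. Assume (1) and $x\notin\calB$. By Lemma~\ref{lem:exact} the forms $g^{\pm1}dz$ have no residues. Integrating \eqref{eq:exact} and writing $P=P(f)$ gives
\[
A=P/\kappa\,,\qquad B=\kappa P/\dot f(0)\,.
\]
Thus $A=\bar B\neq0$ if and only if $P\neq0$ and
\[
|\kappa|^2=\frac{P\,\overline{\dot f(0)}}{\bar P}=\frac{|\dot f(0)|^2}{|P|^2}\cdot\frac{P^2}{\dot f(0)}\,.
\]
This is equivalent to (3).

Now let $(f,x,\kappa)$ satisfy (1)--(3). It remains to check (R1) and (R2). For $x'\in x+T$ let $g_{x'}$ be the function \eqref{eq:g} with $x'$ in place of $x$. By (2) the map $x'\mapsto g_{x'}$ is continuous on the compact set $x+T$. By \eqref{eq:divisor} and Lemma~\ref{lem:trans} all zeroes and poles of $g_{x'}$ are double.

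The set $x+T$ meets $\Theta$. Otherwise the line $x+ze$ would be a bounded entire curve in $I(f)$, and hence constant. By transversality, every line in direction $e$ which passes close enough to a point of $\Theta\setminus\calB$ meets $\Theta$. Each line $x'+\C e$ is dense in $x+T$, so it meets $\Theta$, and $g_{x'}$ has a zero. The same argument for $x+\eps$ shows that $g_{x'}$ has a pole.

The translates of $g$ thus lie in a compact family of non-constant functions, which proves (R2). If (R1) failed, then by Hurwitz' theorem some limit $g_{x'}$ of translates would have a zero or pole of order at least four, or no zero, or no pole. None of these happens. So $g$ is of Riemann type with non-vertical flux.

By Lemma~\ref{lem:exact} the line $x+ze$ is a polynomial Killing field for the potential of $g$, and by Lemma~\ref{lem:least} it is the one of least degree. Hence $g$ determines $f$, $x$ and $\kappa$.

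Conversely, let $g$ be of Riemann type with non-vertical flux and smooth spectral curve. Its polynomial Killing field $\xi$ of least degree is a line $x+ze$, and \eqref{eq:g} holds by Proposition~\ref{prop:branch}. By Lemma~\ref{lem:least} the field $\xi$ is $\mi$-periodic, which gives (1).

To prove (2) let $x_*=\lim\,(x+z_ke)$ be a point of $x+T$. We may assume that $g(\,\cdot+z_k)$ converges to a non-constant function $g_*$. Suppose first that $g_*(0)\neq0$. Choose a closed disk about $0$ which contains no zero of $g_*$, and has no pole on its boundary. By \eqref{eq:qholo} the potentials $q(\,\cdot+z_k)$ are holomorphic on this disk for large $k$. They converge uniformly on its boundary, so they converge at $0$ with all derivatives. By Lemma~\ref{lem:least} the sequence $\xi(z_k)$ converges in $I(f)$. Hence $x_*\notin\Theta$.

If $g_*(0)=0$ we apply the same argument to $1/g$. This function is of Riemann type. By \eqref{eq:sym} and Lemma~\ref{lem:exact}, the line $x+\eps+ze$ is a polynomial Killing field for its potential. We obtain $x_*+\eps\notin\Theta$. In both cases $x_*\notin\calB$, which proves (2). Condition (3) follows from the first paragraph.
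\end{proof}

\section{Periods}

The set $\calB$ has real codimension at least four. So condition (2) of Theorem~\ref{thm:class} holds for almost every $x$ as soon as $\dim T\leq3$. We now find polynomials $f$ with this property which also satisfy (1) and (3).

Let $f$ be monic with real roots $\la_0>\la_1>\dots>\la_{2n}$. We view vectors in $\C^n$ as linear forms on the polynomials $p$ of degree less than $n$, so that $e(p)$ is the coefficient of $\la^{n-1}$. For $k=1,\dots,n$ set
\[
\alpha_k(p)=\int_{\la_{2k}}^{\la_{2k-1}}\frac{p\,d\la}{\sqrt{|f|}}\,,\qquad
\beta_k(p)=\int_{\la_{2k-1}}^{\la_{2k-2}}\frac{p\,d\la}{\sqrt{|f|}}\,.
\]
The cycles over these $2n$ consecutive intervals are a basis of $H_1(\Sigma,\Z)$. The function $\nu$ is imaginary over the intervals of the first kind, and real over those of the second. Hence $\Lambda$ is generated by the $\mi\alpha_k$ and the $\beta_k$, and both $(\alpha_k)$ and $(\beta_k)$ are bases of $\R^n$. Define $s,t\in\R^n$ by
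\[
e=\sum_{k=1}^n s_k\,\alpha_k=\sum_{k=1}^n t_k\,\beta_k\,.
\]
These vectors do not change when all roots are translated by the same real number. We have $\mi e\in\Lambda$ if and only if $s\in\Z^n$. In that case Kronecker's theorem gives
\begin{equation}\label{eq:dimT}
\dim T=1+\dim_\Q\,(\Q t_1+\dots+\Q t_n)\,.
\end{equation}

\begin{lemma}\label{lem:sign}
If $s\in\Z^n$ and $\la_1=0$, then $P(f)^2/\dot f(0)\in\R^+$.
\end{lemma}

\begin{proof}
Exactly one root is larger than $\la_1$, so $\dot f(0)<0$. The divisors with one point over each interval $[\la_{2k},\la_{2k-1}]$ form a compact real torus in $I(f)$. On it the $\nu_k$ are imaginary, so by \eqref{eq:dubrovin} the vector field $\mi e$ is tangent to it. On this torus $Y=\prod_k(-\mu_k)\geq0$. Choose a point $x$ on it with $Y(x)>0$. Then $x\notin\calB$ and
\[
P(f)=\mi\int_0^1Y(x+\mi ue)\,du\in\mi\R^+\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:open}
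For every $n\geq1$ there is a non-empty open set $U\subset\R^n$ with the following property. Every $t\in U$ is attained by a polynomial $f$ with $2n+1$ distinct real roots and with $s_k=(-1)^{k-1}k$ for all $k$.
\end{proposition}

\begin{proof}
We work near a curve with $n$ nodes. For $0>c_1>\dots>c_n$, for $\rho\in(\R^+)^n$ and for small $\eta>0$ let
\[
f(\la)=\la\prod_{k=1}^n\bigl((\la-c_k)^2-\delta_k^2\bigr)\,,\qquad \delta_k=\exp(-\rho_k/\eta)\,.
\]
Its roots are $\la_0=0$, $\la_{2k-1}=c_k+\delta_k$ and $\la_{2k}=c_k-\delta_k$. Set
\[
w_k=|c_k|^{-1/2}\prod_{l\neq k}|c_k-c_l|^{-1}\,.
\]
All limits below are for $\eta\to0$, and are locally uniform in $(c,\rho)$.

On a fixed small interval about $c_k$ we have
\[
\frac{p(\la)}{\sqrt{|f(\la)|}}=\frac{\varphi(\la)}{\sqrt{|(\la-c_k)^2-\delta_k^2|}}\,,
\]
where $\varphi$ stays bounded in $C^1$ and $\varphi(c_k)\to w_k\,p(c_k)$. The integrals over the remaining parts of $[c_n,0]$ stay bounded. For fixed $r>0$ we have
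\[
\int_{-\delta}^{\delta}\frac{du}{\sqrt{\delta^2-u^2}}=\pi\,,\quad
\int_\delta^r\frac{du}{\sqrt{u^2-\delta^2}}=\log\frac1\delta+O(1)\,,\quad
\int_\delta^r\frac{u\,du}{\sqrt{u^2-\delta^2}}\leq r\,.
\]
It follows that
\begin{align*}
\alpha_k(p)&\to\pi\,w_k\,p(c_k)\,,\\
\eta\,\beta_k(p)&\to\rho_k\,w_k\,p(c_k)+\rho_{k-1}\,w_{k-1}\,p(c_{k-1})\,,
\end{align*}
where the last term is absent for $k=1$. Both limits are bases of $\R^n$. Lagrange interpolation gives
\[
e(p)=\sum_{k=1}^n(-1)^{k-1}\sqrt{|c_k|}\;w_k\,p(c_k)\,.
\]
Therefore $(s,\,t/\eta)$ converges to the pair $(s^0,t^0)$ determined by
\[
\pi s^0_k=(-1)^{k-1}\sqrt{|c_k|}\,,\qquad (t^0_k+t^0_{k+1})\,\rho_k=\pi s^0_k\,,\qquad t^0_{n+1}=0\,.
\]
These equations can be solved smoothly for $(c,\rho)$, so $(c,\rho)\mapsto(s^0,t^0)$ is a diffeomorphism onto an open subset of $\R^{2n}$.

Take a small closed ball centered at the point $c_k=-\pi^2k^2$, $\rho_k=1$. At its center $s^0_k=(-1)^{k-1}k$. On this ball the continuous maps $(c,\rho)\mapsto(s,\,t/\eta)$ converge uniformly to the diffeomorphism. By the homotopy invariance of the Brouwer degree, for small $\eta$ their images contain a neighborhood of the value $(s^0,t^0)$ at the center. Fixing one such $\eta$ proves the proposition.
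\end{proof}

\begin{theorem}\label{thm:exist}
Let $n\geq2$. There are two families of recurrent surfaces of Riemann type of spectral genus $n$, each parameterized by a ball in $\C^{n-1}$. Within each family the flux is constant, and every congruence class occurs at most countably often.
\begin{enumerate}
\item The surfaces of the first family are invariant under a translation, and the quotients are tori with finitely many embedded planar ends.
\item The surfaces of the second family are not periodic.
\end{enumerate}
None of these surfaces is congruent to a Riemann example or to a finite cover of one.
\end{theorem}

\begin{proof}
Let $d\in\{1,2\}$. Vectors whose entries span a $\Q$-vector space of dimension $d$ are dense in $\R^n$. Choose such a vector $t\in U$, take $f$ from Proposition~\ref{prop:open}, and translate its roots so that $\la_1=0$. Then $\mi e\in\Lambda$, and $\dim T=d+1$ by \eqref{eq:dimT}. With $\kappa=|\dot f(0)|^{1/2}$, condition (3) of Theorem~\ref{thm:class} holds by Lemma~\ref{lem:sign}.

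Condition (2) says that $x\notin\calB+T$. This compact set is a smooth image of a finite union of manifolds of real dimension at most $(2n-4)+3$, so it has measure zero in $J$. In its complement we choose a small ball in a complex affine hyperplane transverse to $e$. By Theorem~\ref{thm:class} each point $x$ of this ball gives a surface of Riemann type of spectral genus $n$, and $A=P(f)/\kappa$ does not depend on $x$. As $J$ is compact there are real numbers $z_k\to+\infty$ with $z_ke\to0$ in $J$. Hence these surfaces are recurrent.

Since $f$ is real, we have $\bar\Lambda=\Lambda$, $\bar\eps=\eps$ and $Y(\bar x)=\overline{Y(x)}$. Together with \eqref{eq:sym} this shows that the operations \eqref{eq:ops} leave $f$ unchanged, and replace $x$ by
\[
x+z_0e\,,\quad -x\,,\quad \bar x\,,\quad x+\eps\,,\quad x
\]
respectively. By Lemma~\ref{lem:congr} and the injectivity in Theorem~\ref{thm:class}, the points of $J$ that belong to one congruence class lie on at most eight lines in direction $e$. Each line meets our ball in a countable set.

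If $d=1$, then $\ell e\in\Lambda$ for some $\ell>0$. So $g$ is an elliptic function, and $X(z+\ell)-X(z)$ is a constant vector of height $\ell$. This gives (1).

If a surface of the family is periodic, then $g(z+z_0)=c\,g(z)$ with $\re z_0\neq0$. The injectivity in Theorem~\ref{thm:class} gives $z_0e\in\Lambda$. Together with $\mi e\in\Lambda$ this forces $\dim T=2$. So $d=2$ gives (2).

The last claim holds because the spectral genus is not one.
\end{proof}

\section{Bubbletons}

Finally we deform the Riemann examples themselves. The tool is the double commutation of Hill's equation, see \cite{GT}. We verify the properties that we need directly.

Let $g$, $y$ and $q$ be as in \eqref{eq:riemann}. For $0<a<\ell/2$ Hermite's function
\[
\psi(z)=\frac{\sigma(z+a)}{\sigma(z)\,\sigma(a)}\,\exp(-\zeta(a)z)=\frac1z+O(z)
\]
solves $\psi''=(q-\mu)\,\psi$ with $\mu=e_2-\wp(a)\neq0$ \cite[Chapter XXIII]{WW}. Under $z\mapsto z+\mi$ and $z\mapsto z+\ell$ it is multiplied by the exponentials of
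\[
2a\,\zeta(\mi/2)-\mi\,\zeta(a)\in\mi\R\qquad\text{and}\qquad 2a\,\zeta(\ell/2)-\ell\,\zeta(a)\in\R\,.
\]
As $a\to0$ we have $\zeta(a)\to+\infty$. So there are infinitely many $a$ for which the first number lies in $\pi\mi\Z$ and the second is negative. Fix such an $a$. Then $\psi(z+\mi)=\pm\psi(z)$, and $\psi^2(z+\ell)=m\,\psi^2(z)$ with $0<m<1$.

The function
\[
\Psi(z)=-\frac{\sigma(z+2a)}{\sigma(z)\,\sigma(2a)}\,\exp(-2\zeta(a)z)
\]
has the same multipliers as $\psi^2$, and $\Psi'-\psi^2$ is entire. Thus $(\Psi'-\psi^2)/\Psi$ is an elliptic function with at most one simple pole, and it vanishes at $0$. Hence $\Psi'=\psi^2$.

For a solution $v$ of $v''=qv$ set $I_v=(\psi v'-\psi'v)/\mu$, so that $I_v'=\psi v$. For $\tau\in\C$ define
\begin{equation}\label{eq:dress}
\chi=\frac{\tau\,\psi}{1+\tau\Psi}\,,\qquad v_\tau=v-\chi\,I_v\,,\qquad g_\tau=y_\tau^{-2}\,.
\end{equation}

\begin{lemma}\label{lem:dress}
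The functions $g_\tau^{-1}-g^{-1}$ and $g_\tau-g$ are derivatives of $\mi$-periodic meromorphic functions. In particular $g_\tau$ satisfies {\rm(R3)}, with the same periods $A$ and $B$ as $g$.
\end{lemma}

\begin{proof}
Expanding the square gives
\[
y_\tau^2=y^2-\Bigl(\frac{\tau\,I_y^2}{1+\tau\Psi}\Bigr)'\,,
\]
which proves the first claim. For the second let $h'=g$ and $v=hy$, so that $v''=qv$ and $yv'-y'v=1$. Then
\[
y\,I_v-v\,I_y=\psi/\mu\,,\qquad y'I_v-v'I_y=\psi'/\mu\,.
\]
Using these relations and $\chi'\psi=\chi\psi'-\chi^2\psi^2$ we find
\[
y_\tau v_\tau'-y_\tau'v_\tau=1+\bigl(\chi\psi'-\chi'\psi-\chi^2\psi^2\bigr)/\mu=1\,.
\]
In particular $y_\tau\not\equiv0$. Since $v_\tau=h\,y_\tau-\chi\psi/(\mu y)$, we conclude that
\[
g_\tau=\Bigl(\frac{v_\tau}{y_\tau}\Bigr)'=g-\Bigl(\frac{\chi\,\psi}{\mu\,y\,y_\tau}\Bigr)'\,.
\]
Both $\chi\psi$ and $y\,y_\tau$ are $\mi$-periodic.
\end{proof}

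\begin{lemma}\label{lem:formula}
There is a sign $b=\pm1$, independent of $\tau$, such that
\begin{equation}\label{eq:bubble}
y_\tau(z)=\frac{y(z)+b\,\tau\,\Psi(z)\,y(z+2a)}{1+\tau\,\Psi(z)}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dress} we have $y_\tau=(y+\tau F)/(1+\tau\Psi)$ with $F=\Psi y-\psi I_y$. If $y=c/z+O(z)$, then $I_y=-c/z+O(1)$. So the double poles of the two terms of $F$ cancel, and $F$ has at most simple poles, located at the lattice points. It follows that $F(z)/\bigl(\Psi(z)\,y(z+2a)\bigr)$ is elliptic with at most one simple pole. It is therefore a constant $b$, which proves \eqref{eq:bubble}. Letting $\tau\to\infty$ in $\oint y_\tau^2\,dz=A$ gives $b^2A=A$, and $A\neq0$.
\end{proof}

\begin{theorem}\label{thm:bubble}
Let $g$ define a Riemann example. For all but countably many $\tau\in\C^\times$ the function $g_\tau$ defines a non-periodic surface of Riemann type with the same flux as $g$. For integers $k\to+\infty$ we have
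\begin{equation}\label{eq:limits}
g_\tau(z+k\ell)\to g(z)\,,\qquad g_\tau(z-k\ell)\to g(z+2a)\,.
\end{equation}
As $\tau\to0$ the immersions \eqref{eq:weier}, normalized at a base point, converge smoothly on compact subsets of $Z\setminus g^{-1}\{0,\infty\}$ to the Riemann example.
\end{theorem}

\begin{proof}
Multiply the numerator and denominator of \eqref{eq:bubble} by $\sigma(z)$. This gives
\[
y_\tau=\frac{N_0+\tau N_1}{D_0+\tau D_1}
\]
with entire functions $N_0,N_1,D_0,D_1$ that have only simple zeroes. The pair $N_0=\sigma y$, $D_0=\sigma$ has no common zero. Neither does the pair $N_1,D_1$, which is its translate by $2a$ up to nowhere vanishing factors. Hence $g_\tau\to g$ as $\tau\to0$, and $g_\tau\to g(\,\cdot+2a)$ as $\tau\to\infty$. The first limit gives the last claim of the theorem. From \eqref{eq:bubble} we read off
\[
g_\tau(z+\ell)=g_{m\tau}(z)\,,
\]
so the two limits also give \eqref{eq:limits}.

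Suppose that $N_0+\tau N_1$ has a multiple zero at a point. If $N_1\neq0$ there, then $-\tau$ is a critical value of $N_0/N_1$. If $N_1=0$ there, then $\tau=-N_0'/N_1'$ at that point. This excludes only countably many $\tau$, and the same holds for $D_0+\tau D_1$. For all other $\tau$ the zeroes and poles of $y_\tau$ are simple, so those of $g_\tau$ are double. The rest of (R1), and (R2), follow from \eqref{eq:limits} and Hurwitz' theorem. Property (R3) and the statement on the flux are Lemma~\ref{lem:dress}.

Assume that the surface is periodic. By Lemma~\ref{lem:congr} the function $|g_\tau|$ has a period $z_0$ with $\re z_0>0$. By \eqref{eq:limits} a subsequence of $g_\tau(\,\cdot+kz_0)$ converges to a translate of $g$. So $g_\tau$ is a unimodular multiple of that translate, and has period $\ell$. Now \eqref{eq:limits} gives $g(z)=g(z+2a)$. This is impossible, since $0<2a<\ell$.
\end{proof}

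\begin{remark}
The last step shows that $g_\tau$ is not a translate of $g$, so by \eqref{eq:limits} it is not recurrent. All functions in Theorem~\ref{thm:class} are recurrent. Hence the surfaces of Theorem~\ref{thm:bubble} have singular spectral curves.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMM}
H.~Airault, H.~P. McKean, and J.~Moser, \emph{Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977), 95--148.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer-Verlag, New York, 1985.

\bibitem{BT}
C.~Bohle and I.~A. Taimanov, \emph{Euclidean minimal tori with planar ends and elliptic solitons}, Int. Math. Res. Not. (2015), no.~14, 5907--5932.

\bibitem{EKT}
N.~M. Ercolani, H.~Kn\"orrer, and E.~Trubowitz, \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}, Integrable systems (Luminy, 1991), Progr. Math., vol.~115, Birkh\"auser, Boston, 1993, pp.~81--114.

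\bibitem{GH}
F.~Gesztesy and H.~Holden, \emph{Soliton equations and their algebro-geometric solutions, Vol. I}, Cambridge University Press, 2003.

\bibitem{GT}
F.~Gesztesy and G.~Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

\bibitem{Jag}
C.~Jaggy, \emph{On the classification of constant mean curvature tori in $\R^3$}, Comment. Math. Helv. \textbf{69} (1994), 640--658.

\bibitem{LRW}
F.~J. L\'opez, M.~Ritor\'e, and F.~Wei, \emph{A characterization of Riemann's minimal surfaces}, J. Differential Geom. \textbf{47} (1997), 376--397.

\bibitem{MP}
W.~H. Meeks III and J.~P\'erez, \emph{The Riemann minimal examples}, arXiv:1609.05660, 2016.

\bibitem{MPR1}
W.~H. Meeks III, J.~P\'erez, and A.~Ros, \emph{Uniqueness of the Riemann minimal examples}, Invent. Math. \textbf{133} (1998), 107--132.

\bibitem{MPR2}
W.~H. Meeks III, J.~P\'erez, and A.~Ros, \emph{Properly embedded minimal planar domains}, Ann. of Math. (2) \textbf{181} (2015), 473--546.

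\bibitem{Mum}
D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math., vol.~43, Birkh\"auser, Boston, 1984.

\bibitem{PS}
U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. (2) \textbf{130} (1989), 407--451.

\bibitem{SW}
I.~Sterling and H.~Wente, \emph{Existence and classification of constant mean curvature multibubbletons of finite and infinite type}, Indiana Univ. Math. J. \textbf{42} (1993), 1239--1266.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
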